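# Pricing in Queues with Abandonments: The Exact Monotonicity Condition and Tight Guarantees for Simple Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study state-dependent pricing in a multi-server Markovian queue whose customers may abandon while waiting or in service. Di, Andradóttir, and Ayhan (2025) proved that the optimal policy is uni-modal, and that it is monotone when a service cost index $\mathcal C_s$ is at most a queueing cost index $\mathcal C_q$. We replace this sufficient condition with a necessary and sufficient one. The capacities at which monotonicity fails form an interval, whose endpoints come from an explicit recursion. We also determine the exact worst-case performance of two simple policies. When $\mathcal C_s\le \mathcal C_q$ and evaluations are regular, the best two-price policy earns at least $15/19$ of the optimal profit. With $m$ servers, the best cutoff-static policy earns at least the fraction $\min\{1-B(m,m),15/19\}$, where $B$ is the Erlang loss formula. Both constants are tight for every $m$. When $\mathcal C_s>\mathcal C_q$, no fixed number of prices guarantees any positive fraction.

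## 1. Introduction

A provider that sells access to a congested service usually raises its price as the queue grows. Abandonments can reverse this logic. If a customer who leaves the queue costs less than one who is served, and payments are not refunded, a long queue can be profitable.

Di, Andradóttir, and Ayhan (2025), henceforth DAA, identified this effect. Their main results (Theorems 4.1 and 4.2) state that the optimal arrival rate first rises and then falls with congestion, and that it only falls if $\mathcal C_s\le\mathcal C_q$. They showed by example that this condition is not necessary, and observed numerically that the exceptions have small buffers. They also proposed cutoff-static and two-price policies. For these they proved instance-dependent bounds, and a ratio of $15/19$ under an additional condition that makes waiting unprofitable (their Proposition 5.3).

We make three contributions.

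1. *We determine exactly when the optimal policy is monotone.* The criterion needs no regularity of demand and no solution of the control problem. It shows that the critical buffer size grows very slowly as $\mathcal C_q\uparrow\mathcal C_s$, which explains the observation of DAA. In a large non-monotone system, the price falls until the system is within three customers of capacity.

2. *We find the exact worst-case ratios of both heuristics when $\mathcal C_s\le\mathcal C_q$.* The additional condition of DAA is removed. With one server, a second price raises the tight guarantee from $1/2$ to $15/19$.

3. *We show that these guarantees cannot extend to $\mathcal C_s>\mathcal C_q$.* For every such pair of indices, there are profitable systems in which no two-price policy makes a profit. The same holds for any fixed number of prices.

Section 2 discusses earlier work and Section 3 sets up the model. Sections 4 and 5 state the results on the optimal policy and on the heuristics. Section 6 works through an example and Section 7 concludes. The proofs are in the Electronic Companion.

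## 2. Literature Review

### 2.1. Queueing Systems with Abandonments

Ayhan (2022) studied admission control with abandonments, and Lee and Ward (2019) studied static pricing in heavy traffic. The closest work is DAA, whose model we use. Our Lemma EC.1 sharpens their method of propagating signs through the Bellman equations. Running these equations forward from a trial gain is a device used by George and Harrison (2001) and Ata and Shneorson (2006).

### 2.2. Pricing in Queueing Systems

Low (1974) proved that optimal prices are monotone without abandonments. For the Erlang loss system, Besbes et al. (2022) proved that a static price earns $15/19$ of the optimum. Elmachtoub and Shi (2023) refined this to $1-B(m,m-1)$, and Lemma EC.3 extends their argument to our death rates. Our tight examples adapt the demand curves that Elmachtoub and Shi (2026) use for loss networks.

For the $M/M/m$ queue with holding costs, Bergquist and Elmachtoub (2026) proved the cutoff-static guarantee $1-B(m,m)$. This constant also appears in Levi and Radovanović (2010). The use of Jensen's inequality at an average arrival rate comes from this line of work.

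Two-price policies have been analyzed asymptotically by Kim and Randhawa (2018), Balseiro et al. (2023), and Qu and Varma (2026). We know of no earlier tight constant for two prices in a queue with waiting, with or without abandonments.

## 3. Model Description

There are $m$ servers and room for $N$ customers, with $m\le N<\infty$. Potential customers arrive in a Poisson process of rate $\Lambda$. Their evaluations are independent with distribution $F$, which has a continuous positive density $f$ on $[a,b]\subset[0,\infty)$. A customer joins, and pays, if the quoted price is below the evaluation.

Service, abandonment in service, and abandonment in the queue occur at exponential rates $\mu>0$, $\theta_s\ge0$, and $\theta_q>0$. The two kinds of abandonment cost $c_s\ge0$ and $c_q\ge0$. Each customer present costs $c_h\ge0$ per unit time. Put
$$\nu=\mu+\theta_s,\qquad \mathcal C_s=\frac{c_h+c_s\theta_s}{\nu},\qquad \mathcal C_q=\frac{c_h}{\theta_q}+c_q,\qquad \Delta=\mathcal C_s-\mathcal C_q .$$
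With $n$ customers present, the death rate and the cost rate are
$$\gamma_n=\nu\min\{n,m\}+\theta_q(n-m)^+,\qquad c(n)=\mathcal C_s\gamma_n-\Delta\theta_q(n-m)^+ .$$

A policy is a vector of arrival rates $\lambda_0,\dots,\lambda_{N-1}\in[0,\Lambda]$, with $\lambda_N=0$. It is *monotone* if $\lambda_0\ge\dots\ge\lambda_N$. Rate $\lambda$ earns revenue at rate $R(\lambda)=\lambda\bar F^{-1}(\lambda/\Lambda)$, where $\bar F=1-F$. The stationary law satisfies $P_n\lambda_n=P_{n+1}\gamma_{n+1}$. Define the revenue, throughput, and mean queue length by
$$\mathbf R=\sum_nP_nR(\lambda_n),\qquad T=\sum_nP_n\lambda_n=\sum_nP_n\gamma_n,\qquad Q=\sum_n(n-m)^+P_n .$$
The gain of the policy is
$$g=\mathbf R-\mathcal C_sT+\Delta\theta_qQ,\tag{1}$$
and $g^*$ is its maximum over policies.

Let $\phi(x)=\max_{\lambda\in[0,\Lambda]}\{R(\lambda)-\lambda x\}$, and call a maximizer a *best response* to $x$. The function $\phi$ is convex, $\Lambda$-Lipschitz, strictly decreasing on $(-\infty,b]$, and zero on $[b,\infty)$. Let $\psi:[0,\infty)\to(-\infty,b]$ be its inverse.

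Best responses are non-increasing in $x$. They are positive exactly when $x<b$, and they satisfy $R'(\lambda)=x$ when $0<\lambda<\Lambda$. The rate $\Lambda$ is a best response exactly when $x\le x_0$, where
$$x_0=\inf_{a<p\le b}\Big\{p-\frac{p-a}{F(p)}\Big\}\le a-\frac1{f(a)} .$$

Let $h$ be the bias function and put $d_n=h(n)-h(n+1)$. The Bellman equations (DAA, Section 3) become
$$y_n=g^*+c(n)-\gamma_nd_{n-1}\quad(0\le n\le N),\qquad y_n=\phi(d_n)\quad(n<N),\qquad y_N=0.\tag{2}$$
Terms multiplied by $\gamma_0=0$ are omitted throughout.

## 4. Structure of the Optimal Dynamic Policy

### 4.1. Major Results

For $z\ge0$, define
$$Y_0(z)=z,\qquad Y_{n+1}(z)=z+c(n+1)-\gamma_{n+1}\psi(Y_n(z)),\tag{3}$$
stopping at the first negative term. This recursion does not involve $N$. Set
$$N_1=\min\{n:Y_n(\phi(\mathcal C_s))<0\},\qquad N_2=\min\{n:Y_n(\phi(x_0))\le0\},$$
with $\min\emptyset=\infty$.

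**Theorem 4.1.** *The following are equivalent.*

1. *No optimal policy is monotone.*
2. *$\phi(\mathcal C_s)<g^*<\phi(x_0)$.*
3. *$N_1\le N<N_2$.*

*If $x_0\le\mathcal C_q$, the upper bounds in items 2 and 3 can be dropped.*

The quantity $\phi(\mathcal C_s)$ is what the provider would earn with unlimited servers. Prices fall with congestion exactly when the actual system earns more than this, unless the price in the empty system is already at its floor $a$.

That exception is excluded by $x_0\le\mathcal C_q$. This inequality holds whenever $af(a)\le1$, and in particular for the uniform distributions used by DAA.

**Theorem 4.2.** *Suppose $x_0\le\mathcal C_q$ and $N\ge N_1$. There is $\hat n\in\{m,\dots,N-1\}$ such that every optimal policy satisfies*
$$0<\lambda_0<\lambda_1<\dots<\lambda_{\hat n},\qquad \lambda_{\hat n+1}>\dots>\lambda_N=0 .$$
*With the other parameters fixed, $\hat n\ge N-3$ for all sufficiently large $N$.*

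In a large system, the final rise in price is therefore confined to the last few states.

### 4.2. When Is $\mathcal C_s\le\mathcal C_q$ Necessary?

The next result brackets $N_1$ in closed form. Put
$$S_k(\delta)=\sum_{j=1}^k j\prod_{i=j+1}^k\frac{\gamma_{m+i}}{\delta}.$$

**Theorem 4.3.** *Suppose $\mathcal C_q<\mathcal C_s<b$ and $k=N-m\ge1$. Let $\delta^+$ be a best response to $\mathcal C_s$, and let $\delta^-=\phi(\mathcal C_s)/(b-\mathcal C_s)$. Then*
$$\Delta\theta_qS_k(\delta^+)>\phi(\mathcal C_s)\ \Longrightarrow\ N\ge N_1,\qquad \Delta\theta_qS_k(\delta^-)\le\phi(\mathcal C_s)\ \Longrightarrow\ N<N_1 .$$
*In particular $N_1<\infty$. If only $c_q$ varies and $\Delta\downarrow0$, then*
$$N_1-m\sim\frac{\log(1/\Delta)}{\log\log(1/\Delta)}.$$

For $k=1$ the two conditions are complementary, and $N\ge N_1$ if and only if $\Delta\theta_q>\phi(\mathcal C_s)$.

**Corollary 4.4.** *Suppose $x_0\le\mathcal C_q$ and the system is profitable for some capacity. Then a monotone optimal policy exists for every capacity if and only if $\mathcal C_s\le\mathcal C_q$.*

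## 5. Heuristics

A *cutoff-static* policy uses one rate $\delta$ below a threshold $K$, and rate zero from $K$ on. A *two-price* policy with threshold $K\ge m$ uses $\delta_s$ for $n<m$, $\delta_q$ for $m\le n<K$, and zero from $K$ on. The best gains in these classes are $g_C^*$ and $g_T^*$.

As in DAA, $F$ is *regular* if $R$ is concave. We write
$$B(m,x)=\frac{x^m/m!}{\sum_{i=0}^m x^i/i!}.$$

### 5.1. Best Cutoff-static Policy

**Theorem 5.1.** *If $F$ is regular and $\mathcal C_s\le\mathcal C_q$, then*
$$g_C^*\ge\min\Big\{1-B(m,m),\frac{15}{19}\Big\}\,g^* .$$
*For every $m$, the constant cannot be increased.*

The constant is $1/2$ for $m=1$, $3/5$ for $m=2$, and $15/19$ for $m\ge11$.

### 5.2. Best Two-price Policy

**Theorem 5.2.** *If $F$ is regular and $\mathcal C_s\le\mathcal C_q$, then $g_T^*\ge\frac{15}{19}\,g^*$. For every $m$, the constant cannot be increased.*

The lower bound follows from a statement that does not involve costs.

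**Proposition 5.3.** *Let $F$ be regular and $N>m$. Take any monotone policy, with revenue $\mathbf R^*$, throughput $T^*>0$, and mean queue length $Q^*$. Some two-price policy with threshold $N$ and $\delta_s\ge\delta_q$ satisfies*
$$\mathbf R\ge\tfrac{15}{19}\mathbf R^*,\qquad T=\tfrac{15}{19}T^*,\qquad Q\le\tfrac{15}{19}Q^* .$$

**Remark.** Let $\theta_s=0$, $c_h>0$, and $\theta_q\downarrow0$, so that $\mathcal C_q\to\infty$. For fixed $N$, the gain is jointly continuous in $\theta_q$ and the policy. The bound of Theorem 5.2 therefore holds in the $M/M/m/N$ queue with holding costs. Truncating a policy of finite cost at $N\to\infty$ extends the bound to the $M/M/m$ queue, with the supremum taken over thresholds. For one server, the cutoff-static guarantee of Bergquist and Elmachtoub (2026) in that model is $1/2$.

### 5.3. No Guarantee When $\mathcal C_s>\mathcal C_q$

**Theorem 5.4.** *Fix integers $m,j\ge1$ and values $\mathcal C_s>\mathcal C_q\ge0$. There is a system with these indices, $m$ servers, and uniform evaluations in which $g^*>0$, but every policy using at most $j$ distinct positive rates has gain at most zero.*

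Taking $j=2$ gives $g_C^*=g_T^*=0<g^*$. The near optimality of two prices in the experiments of DAA thus does not hold in the worst case.

## 6. Numerical Example

Section 4.2 of DAA gives a system with $\mathcal C_s>\mathcal C_q$ whose optimal policy is monotone at $N=4$. Its parameters are $m=1$, $\Lambda=47.08$, $\mu=42.99$, $\theta_s=5.24$, $\theta_q=10.7$, $c_s=27.09$, $c_q=1.49$, $c_h=9.48$, and $F=U(0,31)$.

Here $x_0=-31$, and $\phi(x)=\Lambda(31-x)^2/124$ on $[-31,31]$. Recursion (3) at $z=\phi(\mathcal C_s)$ gives approximately:

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $Y_n$ | 294.7 | 294.7 | 286.5 | 251.3 | 98.7 | $-806$ |

Hence $N_1=5$. The optimal policy is monotone for $N\le4$ and non-monotone for every $N\ge5$.

## 7. Conclusion

Monotonicity of the optimal policy is decided by comparing the optimal gain with two explicit numbers, or equivalently the capacity with two critical values. The condition $\mathcal C_s\le\mathcal C_q$ has a second exact meaning. For regular demand, it is the range in which a bounded number of prices secures a fixed share of the optimal profit, and with two prices that share is $15/19$. We have not determined the best constants for narrower demand classes, such as those with monotone hazard rate.

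# Electronic Companion

## EC.1. Proofs of Results in Section 4

Take $K\le N$ and numbers $z,D_0,\dots,D_{K-1}$, and put $Y_n=z+c(n)-\gamma_nD_{n-1}$. For any policy with $\lambda_K=0$, detailed balance gives
$$g-z=\sum_{n<K}P_n\big[R(\lambda_n)-\lambda_nD_n-Y_n\big]-P_KY_K .\tag{EC.1}$$
With $z=g^*$, $D=d$, and $K=N$, this shows that a policy is optimal exactly when $\lambda_n$ is a best response to $d_n$ in every state $n<N$ with $P_n>0$.

Subtracting consecutive equations in (2) gives, for $0\le n<N$,
$$y_n-y_{n+1}=\gamma_n(d_n-d_{n-1})+\begin{cases}\nu(d_n-\mathcal C_s),&n<m,\\ \theta_q(d_n-\mathcal C_q),&n\ge m.\end{cases}\tag{EC.2}$$

### EC.1.1. Lemmas and Proofs of the Theorems

**Lemma EC.1.** *Consider any solution of (2).*

1. *If $d_0<\mathcal C_s$, there is $\hat n\in\{m,\dots,N-1\}$ with*
$$d_0>d_1>\dots>d_{\hat n}>\mathcal C_q,\qquad d_{\hat n}\le d_{\hat n+1}<\dots<d_{N-1},$$
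*and $d_n<b$ for $1\le n<N$.*
2. *If $d_0\ge\mathcal C_s$ and $g^*>0$, let $N'$ be the first index with $y_{N'}=0$. Then $d_0\le\dots\le d_{N'-1}$.*

**Lemma EC.2.** *For $z\ge0$, $g^*>z$ if and only if $Y_n(z)<0$ for some $n\le N$. For $z>0$, $g^*\ge z$ if and only if $Y_n(z)\le0$ for some $n\le N$.*

**Proof of Theorem 4.1.** Items 2 and 3 are equivalent by Lemma EC.2. To compare items 1 and 2, recall that $g^*=\phi(d_0)$ and consider four cases.

- If $g^*=0$, admitting nobody is optimal and monotone.
- If $0<g^*\le\phi(\mathcal C_s)$, then $d_0\ge\mathcal C_s$. Use the smallest best responses below $N'$ and rate zero from $N'$ on. This policy is optimal, and it is monotone by Lemma EC.1(2).
- If $g^*>\phi(\mathcal C_s)$ and $g^*\ge\phi(x_0)$, then $d_0<\mathcal C_s$ and $d_0\le x_0$. By Lemma EC.1(1), $\Lambda$ is a best response in states $0,\dots,\hat n$. Using the smallest best responses in later states gives a monotone optimal policy.
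- If $\phi(\mathcal C_s)<g^*<\phi(x_0)$, then $x_0<d_0<\min\{b,\mathcal C_s\}$. Every optimal policy has $0<\lambda_0<\Lambda$, so $R'(\lambda_0)=d_0$. Since $d_1<d_0$, we have $\lambda_1\ge\lambda_0$. Equality would give $d_1=R'(\lambda_0)=d_0$, so $\lambda_1>\lambda_0$.

Finally, $g^*>\phi(\mathcal C_s)$ implies $d_0>\mathcal C_q$ by Lemma EC.1(1). If $x_0\le\mathcal C_q$, this gives $g^*<\phi(x_0)$. ∎

**Proof of Theorem 4.2.** Lemma EC.1(1) applies, and every $d_n$ lies in $(x_0,b)$. Best responses on this interval are interior, hence strictly decreasing in $x$. This proves the first claim.

Put $e_n=d_n-\mathcal C_q>0$, and note that $\Delta>0$ and $\mathcal C_q<b$. For $m\le n\le N$, equation (2) reads
$$\gamma_ne_{n-1}=g^*+\Delta\gamma_m-y_n .$$
Since $g^*<\phi(\mathcal C_q)$, this gives $e_{N-1}=O(1/N)$.

The policy that uses one best response to $\mathcal C_q$ in all states below $N$ shows that
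$$g^*\ge\phi(\mathcal C_q)(1-P_N)-\Delta\gamma_m(1-P_0).$$
For this policy, $P_N\to0$ and $P_0$ has a positive limit as $N\to\infty$. Since $y_n<\phi(\mathcal C_q)$, there is $\varepsilon>0$ with $e_{N-3}\ge\varepsilon/\gamma_N$ for all large $N$.

Suppose $\hat n\le N-4$. Then $d_{N-3}\ge d_{N-4}$, and (EC.2) gives $y_{N-3}-y_{N-2}\ge\theta_q\varepsilon/\gamma_N$. The Lipschitz bound on $\phi$ yields $d_{N-2}-d_{N-3}\ge\theta_q\varepsilon/(\Lambda\gamma_N)$. Applying (EC.2) and the Lipschitz bound once more,
$$e_{N-1}\ge d_{N-1}-d_{N-2}\ge\frac{\theta_q\varepsilon\,\gamma_{N-2}}{\Lambda^2\gamma_N}.$$
For large $N$, this contradicts $e_{N-1}=O(1/N)$. ∎

**Proof of Theorem 4.3.** Let $z=\phi(\mathcal C_s)>0$. Then $Y_n(z)=z$ for $n\le m$. The numbers $Z_j=z-Y_{m+j}(z)$ satisfy $Z_0=0$ and
$$Z_j=\gamma_{m+j}\big[\psi(z-Z_{j-1})-\mathcal C_s\big]+j\Delta\theta_q .$$
The function $\psi$ is convex. Its supporting line at $z$ and its chord over $[0,z]$ give
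$$Z/\delta^+\le\psi(z-Z)-\mathcal C_s\le Z/\delta^-\qquad(0\le Z\le z).$$
Also $S_j(\delta)=j+\gamma_{m+j}S_{j-1}(\delta)/\delta$ with $S_0=0$, so $S_j$ increases in $j$. By induction,
$$\Delta\theta_qS_j(\delta^+)\le Z_j\le\Delta\theta_qS_j(\delta^-)$$
as long as $Z_j$ is defined. Since $N_1-m$ is the first $j$ with $Z_j>z$, both implications follow. The asymptotic formula holds because $\log S_k(\delta)\sim k\log k$ for fixed $\delta$. ∎

**Proof of Corollary 4.4.** If $\mathcal C_s\le\mathcal C_q$, Lemma EC.1(1) rules out $d_0<\mathcal C_s$, so $g^*\le\phi(\mathcal C_s)$. If $\mathcal C_q<\mathcal C_s<b$, then $N_1<\infty$ by Theorem 4.3. If $\mathcal C_s\ge b$, then $\phi(\mathcal C_s)=0<g^*$ at a profitable capacity. In each case, apply Theorem 4.1. ∎

### EC.1.2. Proofs of the Lemmas

**Proof of Lemma EC.1.** (1) Suppose $n<m$ and $\mathcal C_s>d_0>\dots>d_n$. Then (EC.2) gives $y_{n+1}>y_n\ge0$. Hence $n+1<N$ and $d_{n+1}<d_n$. By induction, $y_0<\dots<y_m$.

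Let $\hat n$ be the first index with $y_{\hat n}\ge y_{\hat n+1}$. It exists because $y_N=0$, and $\hat n\ge m$. We have $d_0>\dots>d_{\hat n}$, so (EC.2) at $\hat n$ forces $d_{\hat n}>\mathcal C_q$.

If $\hat n<N-1$, then $y_{\hat n}\geq y_{\hat n+1}$ and $y_{\hat n}>0$ give $d_{\hat n+1}\ge d_{\hat n}$. Whenever $n>\hat n$ and $d_n\ge d_{n-1}>\mathcal C_q$, equation (EC.2) gives $y_n>y_{n+1}$. If $n+1<N$, it follows that $d_{n+1}>d_n$. Thus $y$ decreases strictly from index $\hat n+1$ to $y_N=0$. In particular $y_n>0$, that is $d_n<b$, for $1\le n<N$.

(2) Suppose $n$ is the first index with $n+1<N'$ and $d_{n+1}<d_n$. Then $y_n<y_{n+1}$ and $d_n\ge\dots\ge d_0\ge\mathcal C_s$. By (EC.2), $n\ge m$ and $d_n<\mathcal C_q$.

Now $d_{n+1}<d_n<\mathcal C_q$, so (EC.2) gives $y_{n+2}>y_{n+1}>0$. Hence $n+2<N'$ and $d_{n+2}<d_{n+1}$. This step repeats indefinitely, which is impossible. ∎

**Proof of Lemma EC.2.** Use (EC.1) with $D_n=\psi(Y_n(z))$. Each bracket is non-positive and vanishes exactly at a best response. So $Y_0,\dots,Y_N\ge0$ implies $g^*\le z$.

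If $Y_0,\dots,Y_{K-1}>0$, the corresponding best responses are positive. The policy that uses them and stops at $K$ has $P_K>0$ and $g-z=-P_KY_K$. If $Y_0,\dots,Y_N>0$, a policy with $g=z$ would have to use best responses in every recurrent state. It would then have $P_N>0$ and $g<z$, a contradiction. These facts prove the second claim.

For the first claim, let $K\le N$ be the first index with $Y_K(z)<0$. Each $Y_n$ is continuous and strictly increasing in $z$. For $z'$ slightly above $z$, we have $Y_n(z')>0$ for $n<K$ and $Y_K(z')<0$. Hence $g^*>z'>z$. ∎

## EC.2. Proofs of Results in Section 5

Throughout, $\rho=15/19$ and $\kappa=4/15$, so that $1/\rho=1+\kappa$. Raising arrival rates increases the stationary law in the likelihood ratio order, and so increases the throughput.

For the chain on $\{0,\dots,K\}$ with constant arrival rate $\delta$, let $B_K(\delta)$ be the probability of state $K$. Let $T_K(\delta)=\delta(1-B_K(\delta))$ be the throughput, which is also the mean of $\gamma_n$. Both are non-decreasing in $\delta$. With $B_0=1$, for $K\geq1$ we have
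$$\frac1{1-B_K(\delta)}=1+\frac{\delta B_{K-1}(\delta)}{\gamma_K}.\tag{EC.3}$$

### EC.2.1. The Cutoff-static Guarantee

Put $\ell_K=\gamma_{K-1}B_{K-1}(\gamma_{K-1})/\gamma_K$. Call $K$ *exceptional* if $K=m+1$, or if $K=m+2$ and $m\le2$.

**Lemma EC.3.**

1. *If $K$ is not exceptional, then $\ell_K\le\kappa$. If $K$ is exceptional, then $1/(1+\ell_K)\ge1-B(m,m)$.*
2. *Take a policy with throughput $T^*$ and $P_N=q$, and put $\tilde\delta=T^*/(1-q)$. Then $1-B_N(\tilde\delta)\ge(1-q)/(1+\ell_N)$.*

*Proof.* (1) We have $\ell_1=0$, and for $K\ge2$,
$$\frac1{\ell_K}=\frac{\gamma_K}{\gamma_{K-1}}\sum_{i=0}^{K-1}\prod_{l=1}^{i}\frac{\gamma_{K-l}}{\gamma_{K-1}} .$$
For $K=2\le m$, this equals $4$.

If $3\le K\le m$ or $K\ge m+3$, then $\gamma_{K-3},\dots,\gamma_K$ form an arithmetic progression. Put $v=\gamma_K/\gamma_{K-1}-1\le1/2$. Keeping the terms with $i\le3$ gives
$$1/\ell_K\ge(1+v)\big(2+2(1-v)^2\big)=4-2v^2(1-v)\ge15/4 .$$

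If $K=m+2$, put $u=\gamma_m/\gamma_{m+1}\le1$. For $m\ge3$,
$$1/\ell_K\ge(2-u)\big(2+u+\tfrac23u^2+\tfrac29u^3\big)=4+\tfrac13u^2-\tfrac29u^3-\tfrac29u^4\ge\tfrac{35}9>\tfrac{15}4 .$$
For $m\le2$, we have $1/\ell_K\ge4-u^2\ge3$, so $1/(1+\ell_K)\ge3/4>1-B(m,m)$.

Finally, $\ell_{m+1}\le B(m,m)$, and $1/(1+\ell_{m+1})\ge1-\ell_{m+1}$.

(2) Put $x=(\tilde\delta-\gamma_{N-1})^+/\gamma_N$. The bound $T^*\le\gamma_{N-1}(1-q)+\gamma_Nq$ gives $1+x\le1/(1-q)$. Since $B_{N-1}$ and $T_{N-1}$ are non-decreasing,
$$\tilde\delta B_{N-1}(\tilde\delta)=\tilde\delta-T_{N-1}(\tilde\delta)\le\gamma_N(\ell_N+x).$$
By (EC.3), $1/(1-B_N(\tilde\delta))\le1+\ell_N+x\le(1+\ell_N)/(1-q)$. ∎

**Proof of the lower bound in Theorem 5.1.** Assume $g^*>0$, and take $T^*$, $q$, and $\tilde\delta$ from an optimal policy with law $P^*$. The policy with threshold $m$ and rate $\delta\le\gamma_m$ has gain
$$(1-B(m,\delta/\nu))\,(R(\delta)-\mathcal C_s\delta),$$
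and the first factor is at least $1-B(m,m)$.

If $T^*\le\gamma_m$, then (1) and Jensen's inequality give $g^*\le R(T^*)-\mathcal C_sT^*$. The choice $\delta=T^*$ then suffices.

Now let $T^*>\gamma_m$. Put $\tilde R(\lambda)=R(\lambda)-\mathcal C_q\lambda$ and $X=\sum_nP^*_n\tilde R(\lambda_n^*)$. Every policy has gain
$$\sum_nP_n\big[\tilde R(\lambda_n)+|\Delta|\gamma_{\min\{n,m\}}\big],$$
so $g^*\le X+|\Delta|\gamma_m$.

If $X\le0$, concavity gives $\tilde R(\gamma_m)\ge(\gamma_m/T^*)\tilde R(T^*)\ge(\gamma_m/T^*)X\ge X$. Hence $R(\gamma_m)-\mathcal C_s\gamma_m\ge g^*$, and threshold $m$ with $\delta=\gamma_m$ suffices.

If $X>0$, use threshold $N$ and rate $\tilde\delta>\gamma_m$. Jensen's inequality gives $X\le(1-q)\tilde R(\tilde\delta)$. The mean of $\gamma_{\min\{n,m\}}$ under this policy is at least $T_m(\gamma_m)$. By Lemma EC.3(2), the gain is at least
$$\frac X{1+\ell_N}+|\Delta|\gamma_m\big(1-B(m,m)\big).$$
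Lemma EC.3(1) completes the proof. ∎

### EC.2.2. The Two-price Guarantee

The idea is to tune two rates so that the throughput is exactly $\rho T^*$ and Jensen's inequality applies separately to each rate. We must then control the queue length (Lemma EC.5) and the blocking probability (Lemma EC.6). We begin with a fact about log-concave laws.

Let $J$ take values in $\{0,\dots,k\}$ with positive probabilities $w_j$. Suppose $w_{j+1}/w_j$ is non-increasing. The *shift map* $\sigma$ of $J$ is the piecewise linear function on $[0,1]$ with $\sigma(0)=0$ and
$$\sigma(\Pr\{J\ge j\})=\Pr\{J>j\}.$$
Its slopes are the ratios $w_{j+1}/w_j$, with $w_{k+1}=0$. Hence $\sigma$ is convex and non-decreasing, and $\sigma(u)\le u$.

**Lemma EC.4.** *We have $\sigma(1-\kappa)\le\dfrac{\mathbb EJ}{1+\mathbb EJ}\le\Pr\{J>0\}$.*

*Proof.* Convexity gives $\Pr\{J>j\}\le\sigma(1)\Pr\{J\ge j\}$. Summing over $j\ge0$ proves the second inequality.

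For the first, put $\Phi(u)=1-\sigma(1-u)$, $w=\Phi(\kappa)\ge\kappa$, and $F_j=\Pr\{J<j\}$. The function $\Phi$ is concave and non-decreasing, and $F_{j+1}=\Phi(F_j)$. Since $1+\mathbb EJ=\sum_{j\ge0}(1-F_j)$, we must show that
$$w\sum_{j\ge0}(1-F_j)\ge1.$$

*Case $w_0\ge\kappa$.* Put $s=w_1/w_0$, so that $w=w_0+\kappa s$. We have $s\le(1-w_0)/w_0$, and concavity with $\Phi(1)=1$ gives $s\ge1-w_0$. Using the terms with $j\le2$, it suffices to show
$$(w_0+\kappa s)(3-2w_0-w_0s)-1\ge0 .$$
The left side is concave in $s$, so we check the two endpoints.

- At $s=(1-w_0)/w_0$, it equals $s[\kappa(2-w_0)-w_0(1-w_0)]$. This is non-negative because $\kappa\ge1/4$.
- At $s=1-w_0\le11/15$, it equals $s(4+4s-11s^2)/15\ge0$.

*Case $w_0<\kappa$.* Concavity gives $\Phi(u)\le(w/\kappa)\max\{u,\kappa\}$. Hence $F_1\le\kappa$, $F_2\le w$, $F_3\le w^2/\kappa$, and $F_4\le w^3/\kappa^2$. So $w(1+\mathbb EJ)$ is at least each of
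$$w\Big(5-\kappa-w-\frac{w^2}\kappa-\frac{w^3}{\kappa^2}\Big)\qquad\text{and}\qquad w(3-\kappa-w).$$
Both are concave in $w$. The first equals $236/225$ at $w=\kappa$ and $3748/3645$ at $w=4/9$. The second equals $412/405$ at $w=4/9$ and $26/15$ at $w=1$. So at every $w\in[\kappa,1]$, one of them exceeds $1$. ∎

Now fix the monotone policy of Proposition 5.3, with rates $\lambda_n^*$ and law $P^*$. Put
$$q=P_N^*,\qquad G_n=\sum_{i<n}P^*_i,\qquad t^*=G_m .$$
Let $H$ be the piecewise linear function with $H(0)=0$, slope $\lambda_n^*$ on $[G_n,G_{n+1}]$, and slope zero beyond $1$. It is concave, because the policy is monotone. It satisfies
$$H(G_n)=\sum_{i\le n}\gamma_iP_i^*\quad(n\le N),\qquad H(s)=T^*\quad(s\ge1-q).$$

Call a two-price policy with threshold $N$ *matched* if $\delta_s\ge\delta_q$ and its throughput is $\rho T^*$. For a matched policy with law $P$, put $\pi_n=P_n/\rho$. Then
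$$\sum_n\pi_n=1+\kappa,\qquad\sum_n\gamma_n\pi_n=T^*.$$
Define
$$t=\sum_{n<m}\pi_n,\qquad \hat Q=\sum_n(n-m)^+\pi_n,\qquad I=\sum_{n<m}(\gamma_m-\gamma_n)\pi_n ,$$
and define $I^*$ like $I$, with $P^*$ in place of $\pi$. Detailed balance gives $\delta_st=\sum_{n\le m}\gamma_n\pi_n$.

**Lemma EC.5.** *If a matched policy has $\delta_st\ge H(t)$, then $\hat Q\le Q^*$.*

*Proof.* Suppose $\hat Q>Q^*$. Then $\delta_q>0$, so $H(t)\le\delta_st<T^*$ and $t<1$.

*Step 1: we show that $t-t^*\ge\kappa(1-t^*)$.* Computing $T^*$ under both laws gives
$$\gamma_m(1+\kappa)-I+\theta_q\hat Q=\gamma_m-I^*+\theta_qQ^* .$$
Therefore
$$I\ge I^*+\kappa\gamma_m.\tag{EC.4}$$
Let $\bar\gamma\le\gamma_{m-1}$ be the mean of $\gamma_n$ under $P^*$ given $n<m$. Then
$$I^*=t^*(\gamma_m-\bar\gamma),\qquad H(t^*)\ge t^*\bar\gamma,\qquad I=t\big(\gamma_m-T_{m-1}(\delta_s)\big).$$
Since $\ell_m\le\kappa$, we also have $T_{m-1}(\bar\gamma)\ge\bar\gamma-\kappa\gamma_m$.

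If $t\le t^*$, concavity gives $\delta_s\ge H(t)/t\ge H(t^*)/t^*\ge\bar\gamma$. Then $I\le I^*+t\kappa\gamma_m$, which contradicts (EC.4) because $t<1$.

So $t>t^*$ and $\delta_st\ge t^*\bar\gamma$. The function $T_{m-1}(\delta)$ is non-decreasing and $T_{m-1}(\delta)/\delta$ is non-increasing. Hence $tT_{m-1}(\delta_s)\ge t^*T_{m-1}(\bar\gamma)$, and
$$I\le I^*+(t-t^*)\gamma_m+t^*\kappa\gamma_m .$$
With (EC.4), this proves Step 1.

*Step 2: we derive a contradiction.* Put $M^*=1-t^*$ and $\eta=(1-t)/M^*$. By Step 1, $0<\eta\le1-\kappa$. Let $J$ have the law of $n-m$ under $P^*$ given $n\ge m$, so that $Q^*=M^*\,\mathbb EJ$. Its successive probability ratios $\lambda^*_{m+j}/\gamma_{m+j+1}$ are non-increasing. Let $\sigma$ be its shift map. Then
$$T^*-H(1-M^*u)\le\gamma_mM^*\sigma(u)+\theta_qQ^*\qquad(0\le u\le1).\tag{EC.5}$$
Indeed, at $u=\Pr\{J\ge j\}$ the left side is $\sum_{n>m+j}\gamma_nP_n^*$, and both sides are linear between these points.

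Put $Z=\sum_{n>m}\pi_n>0$. We have
$$\gamma_mZ+\theta_q\hat Q=T^*-\delta_st\le T^*-H(t).$$
By (EC.5) at $u=\eta$ and $\hat Q>Q^*$, this gives $Z\le M^*\sigma(\eta)$.

Put $M=\sum_{n\ge m}\pi_n=M^*\eta+\kappa\ge M^*(\eta+\kappa)$. Apply the second inequality of Lemma EC.4 to the law of $n-m$ under the matched policy given $n\ge m$. It gives $1/Z\le1/\hat Q+1/M$. Therefore
$$\frac1{\sigma(\eta)}-\frac1{\eta+\kappa}<\frac1{\mathbb EJ}.$$
The left side equals
$$\frac1\eta\Big(\frac\eta{\sigma(\eta)}-1\Big)+\frac\kappa{\eta(\eta+\kappa)},$$
which is non-increasing in $\eta$. The strict inequality therefore holds at $\eta=1-\kappa$ as well. There it says $\sigma(1-\kappa)>\mathbb EJ/(1+\mathbb EJ)$, contradicting Lemma EC.4. ∎

Let $\bar\delta$ solve $T_N(\bar\delta)=\rho T^*$. We have $\bar\delta\le\Lambda$ because $T_N(\Lambda)\ge T^*$.

**Lemma EC.6.** *If a matched policy has $\delta_st\ge H(t)$, then $\pi_N\le q+\kappa$. Equivalently, $\sum_{n<N}\pi_n\ge1-q$.*

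*Proof.* *Case 1: $N$ is not exceptional.* Lemma EC.3 gives $1-B_N(\tilde\delta)\ge\rho(1-q)$, and hence $T_N(\tilde\delta)\ge\rho T^*$. So $\bar\delta\le\tilde\delta$ and $1-B_N(\bar\delta)\ge\rho(1-q)$. It remains to show that $P_N\le B_N(\bar\delta)$.

Equal throughputs force $\delta_q\le\bar\delta\le\delta_s$. The ratio of $P_n$ to the law under the constant rate $\bar\delta$ is thus non-decreasing up to $m$ and non-increasing afterwards. If it exceeded $1$ at $N$, it would cross $1$ only once, from below. Then $P$ would be strictly larger in the stochastic order and would have a larger throughput, a contradiction.

*Case 2: $N=m+1$.* Lemma EC.5 gives $\pi_N=\hat Q\le Q^*=q$.

*Case 3: $N=m+2$ and $m\le2$.* Scale time so that $\gamma_{m+1}=1$. Put
$$u=\gamma_m,\qquad r=\gamma_N=2-u\ge1,\qquad\beta=r\kappa,\qquad h=P^*_{m+1}.$$
Suppose $\pi_N=q+\kappa+e$ with $e>0$. Then $t+\pi_m+\pi_{m+1}=1-q-e$.

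Put $G=G_{m+1}=1-q-h$ and $\omega=H(G)-H(t)$. We have $H(G)=T^*-rq\le1-q$ and $T^*-\delta_st=\pi_{m+1}+r\pi_N$. Hence
$$\omega\ge\pi_{m+1}+\beta+e.\tag{EC.6}$$
In particular $t<G$. Concavity gives $\omega\le(1-q)(1-t/G)$, so
$$\omega\le1-q-t,\qquad \omega\le1-\frac t{1-h}.\tag{EC.7}$$
The first bound in (EC.7), with (EC.6), gives $\pi_m\ge\beta$. Then $\pi_{m+1}^2=r\pi_m\pi_N\ge\beta^2$. Consequently
$$\omega\ge2\beta,\qquad t\le1-2\beta,\qquad t+\pi_m\le1-\beta .$$

Comparing total masses and throughputs gives $\sum_n(1-\gamma_n)(\pi_n-P_n^*)=\kappa$. Moving the term $n=N$ to the right,
$$\sum_{n\le m}(1-\gamma_n)(\pi_n-P^*_n)=\kappa+(r-1)(\kappa+e)\ge\beta .$$
Since $1-\gamma_n=(r-1)+(\gamma_m-\gamma_n)$, the left side is at most $(r-1)(1-\beta)+I-I^*$. Thus
$$r\beta-r+1\le I-I^*.\tag{EC.8}$$

If $t\ge t^*$, then $\omega\le H(G)-H(t^*)=h$. By (EC.7),
$$I\le t\le(1-\omega)(1-h)\le(1-2\beta)^2 .$$
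Substituting $r=15\beta/4$ in (EC.8) yields $\beta\ge1$. This contradicts $2\beta\le1$.

If $t<t^*$, then $I\le ut$ and $I^*\ge ut^*/m\ge ut/2$. So $I-I^*\le(2-r)(1-2\beta)/2$. Now (EC.8) yields $\beta\le r/4$, which contradicts $\beta=4r/15$. ∎

**Proof of Proposition 5.3.** The throughput is continuous and strictly increasing in each of the two rates. Start at $\delta_s=\delta_q=\bar\delta$. Raise $\delta_s$ and lower $\delta_q$, keeping the throughput at $\rho T^*$, until $\delta_q=0$ or $\delta_s=\Lambda$. This traces a continuous path of matched policies. Write $S=\sum_{n<N}\pi_n$.

At the end of the path, $\delta_st\ge H(t)$. Indeed, $\delta_st=T^*$ if $\delta_q=0$, and $H(t)\le\Lambda t$ always.

At the start, $\delta_st\le H(t)$. Otherwise Lemma EC.6 would give $S\ge1-q$, so $H(S)=T^*=\bar\delta S$. Concavity and $t\le S$ would then give $H(t)\ge\bar\delta t$, a contradiction.

Some matched policy therefore has $\delta_st=H(t)$. Lemma EC.5 gives $Q\le\rho Q^*$ for this policy, and Lemma EC.6 gives $S\ge1-q$.

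The average of $H'$ over $[0,t]$ is $\delta_s$. Its average over $[t,S]$ is $(T^*-\delta_st)/(S-t)=\delta_q$. Since $H'=0$ beyond $1-q$ and $R(0)=0$, Jensen's inequality on the two intervals gives
$$\mathbf R^*=\int_0^SR(H'(s))\,ds\le tR(\delta_s)+(S-t)R(\delta_q)=\mathbf R/\rho .\qquad∎$$

**Proof of the lower bound in Theorem 5.2.** Assume $g^*>0$. Since $\mathcal C_s\le\mathcal C_q$, Lemma EC.1 and Theorem 4.1 provide a monotone optimal policy. If $N>m$, apply Proposition 5.3 and use (1) with $\Delta\le0$.

If $N=m$, Jensen's inequality gives $g^*\le(1-q)(R(\tilde\delta)-\mathcal C_s\tilde\delta)$. By Lemma EC.3, the constant rate $\tilde\delta$ earns at least $\rho g^*$. ∎

### EC.2.3. Tightness in Theorems 5.1 and 5.2

For $A,p,\varepsilon>0$, let rate $\lambda$ correspond to the price $p+A/(\lambda+\varepsilon)$. This defines an admissible regular distribution, with
$$R(\lambda)=p\lambda+\frac{A\lambda}{\lambda+\varepsilon}\le A+p\lambda .$$
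Fix $j<N$. Use rate $\Lambda$ below state $j$, rate $\sqrt\varepsilon$ in state $j$, and rate zero afterwards. As $\Lambda\to\infty$ and $\varepsilon\to0$, the stationary law concentrates on $j$. Hence
$$\liminf g^*\ge A+p\gamma_j-c(j).\tag{EC.9}$$

*The constant $15/19$.* Take zero costs, $N=m+3$, $\theta_q=1$, $\gamma_m=s$, $A=59$, and $p=18$. With $j=N-1$, (EC.9) gives $\liminf g^*\ge95$.

A policy with threshold $K$ has gain at most the mean of $59\cdot\mathbf 1_{n<K}+18\gamma_n$. On $\{n<m\}$, this quantity is at most $59+18s$.

For a two-price policy, condition on $n\ge m$. The probabilities of $n-m$ are at most $(1+s)^3$ times those of an Erlang loss system with $K-m\le3$ servers and load $\delta=\delta_q$. So the conditional mean is at most
$$18s+(1+s)^3(59+18\delta)(1-B(3,\delta))\le18s+75(1+s)^3 .$$
The last step follows from the identity
$$75\Big(1+\delta+\frac{\delta^2}2+\frac{\delta^3}6\Big)-(59+18\delta)\Big(1+\delta+\frac{\delta^2}2\Big)=(\delta-2)^2\Big(\frac72\delta+4\Big).$$
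These bounds also cover all cutoff-static policies. Letting $s\to0$ shows that neither class can guarantee more than $75/95=15/19$.

*The constant $1-B(m,m)$.* Take $N=m+1$, $\nu=\theta_q=1$, and $c_h=c_s=0$. By (EC.3),
$$\chi(\delta):=\frac1{1-B(m,\delta)}=1+\frac{\delta-T_{m-1}(\delta)}m .$$
The throughput of an Erlang loss system is concave in the arrival rate (Harel 1990), so $\chi$ is convex. Also $0<\chi'(m)\le1/m$. Let $A+p\delta$ be the tangent to $\chi$ at $\delta=m$. Then $p>0$ and $0<A\le\chi(0)=1$.

With $j=m$, (EC.9) gives $\liminf g^*\ge\chi(m)$ for each $c_q$. A cutoff-static policy with $K\le m$ earns at most $(A+p\delta)/\chi(\delta)\le1$. One with $K=m+1$ earns at most
$$A+p\min\{\delta,m+1\}-c_qB(m+1,\delta).$$
The supremum of this expression over $\delta\ge0$ tends to $A\le1$ as $c_q\to\infty$. Hence no constant above $1/\chi(m)=1-B(m,m)$ is possible. ∎

### EC.2.4. Proof of Theorem 5.4

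Take $N=m+2j+1$, $\mu=\theta_s=1/2$, $\theta_q=1$, $c_h=c_q=0$, $c_s=2C$, and $F=U(0,1)$. Then $\gamma_n=n$, $\mathcal C_s=C$, and $\mathcal C_q=0$. Put $v_n=\prod_{i=1}^n\lambda_i/\gamma_i$. Detailed balance gives $g=P_0\lambda_0W$, where
$$W(\vec\lambda,C)=\sum_{n<N}v_n\Big(1-\frac{\lambda_n}\Lambda-\frac{c(n+1)}{\gamma_{n+1}}\Big).$$
The function $W$ is continuous and strictly decreasing in $C$. Its maximum over policies is negative for large $C$.

Fix $\Lambda>3(m+1)!$. At $C=1$, the policy with $\lambda_0=\dots=\lambda_m=1$ and all later rates zero has $W\ge1/(m+1)!-3/\Lambda>0$. So the maximum of $W$ vanishes at some $\bar C>1$, and $g^*>0$ for every $C<\bar C$.

At $C=\bar C$, define $d_{N-1}=c(N)/\gamma_N$ and $d_{n-1}=(c(n)-\phi(d_n))/\gamma_n$ for $1\le n<N$. Substitution gives
$$W=1-\frac{\lambda_0}\Lambda-d_0-\sum_{n=1}^{N-1}\frac{v_{n-1}}{\gamma_n}\big[\phi(d_n)-R(\lambda_n)+\lambda_nd_n\big].$$
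The maximum of $W$ is thus $1-d_0$, so $d_0=1$. Hence $d$ solves (2) with gain zero, and $d_0<\mathcal C_s$.

By Lemma EC.1(1), the numbers $d_1,\dots,d_{N-1}$ lie in $(0,1)$, and no value occurs more than twice. The unique best response to $d_n$ is $\Lambda(1-d_n)/2>0$. By induction on $n$, every maximizer of $W$ uses this rate in each state $1\le n<N$. It therefore has at least $(N-1)/2>j$ distinct positive rates.

The policies with at most $j$ distinct positive rates form a compact set. On this set, $W<0$ at $\bar C$, and hence also at some $C\in(1,\bar C)$. For this $C$, all such policies have $g\le0$, whereas $g^*>0$.

Finally, to obtain prescribed indices $\mathcal C_s>\mathcal C_q\ge0$, put $\alpha=(\mathcal C_s-\mathcal C_q)/C$. Take $c_q=\mathcal C_q$, $c_s=2\mathcal C_s$, and $F=U(\mathcal C_q,\mathcal C_q+\alpha)$. By (1), this multiplies the gain of every policy by $\alpha$. ∎
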